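# Logarithmic crystalline representations by torus descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Yang and Zuo proved that Faltings' functor $\mathbb D$ extends to logarithmic Fontaine–Faltings modules. We give a short proof that uses no logarithmic $p$-adic Hodge theory. A logarithmic module killed by $p^n$ loses its poles under the substitution $T=ut^{p^n}$, where $u$ is an invertible variable. This substitution defines a single global smooth space with a torus action. We apply the non-logarithmic functor there and take the quotient by the torus. Algebraization, exactness and full faithfulness follow directly.

## 1. Introduction

Let $k$ be a perfect field of characteristic $p>2$, let $W=W(k)$, and let $K=W[1/p]$. Let $Y$ be a smooth separated $W$-scheme with nonempty, geometrically connected fibers. Let $Z\subset Y$ be a relative simple normal crossing divisor and put $U=Y-Z$. Write $\mathcal Y,\mathcal Z,\mathcal U$ for the $p$-adic completions, and use a subscript $K$ for generic fibers. Put
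$$\mathcal Y_K^\circ=\mathcal Y_K-\mathcal Z_K,\qquad Y_K^\circ=Y_K-Z_K .$$
For example, if $Y=\mathbb A^1$ and $Z=\{T=0\}$, then $\mathcal U_K$ is the circle $|T|=1$ and $\mathcal Y_K^\circ$ is the punctured disc $0<|T|\le1$.

All Fontaine–Faltings modules below have Hodge–Tate weights in $[0,p-2]$. We write $\mathbb D$ for the non-logarithmic functor of Fontaine–Laffaille [FL] and Faltings [Fal].

**Theorem.**

1. *There is a contravariant functor $\mathbb D^{\log}$ from torsion (resp. torsion-free) logarithmic Fontaine–Faltings modules on $(\mathcal Y,\mathcal Z)$ to continuous representations of $\pi_1^{\text{ét}}(\mathcal Y_K^\circ)$ on finite $p$-primary torsion (resp. finite free) $\mathbb Z_p$-modules. There is a canonical isomorphism, natural in $M$,*
$$\mathbb D^{\log}(M)|_{\mathcal U_K}\cong\mathbb D(M|_{\mathcal U}).$$
2. *If $Y$ is proper over $W$, then $\mathbb D^{\log}$ algebraizes to a functor with values in such representations of $\pi_1^{\text{ét}}(Y_K^\circ)$.*
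3. *These functors are exact and fully faithful.*

### Previous work

Faltings asserted the logarithmic extension without details [Fal, p. 43]. The only complete proof I know is that of Liu, Yang and Zuo [LYZ]. Parts 1 and 2 are their main result, Theorem 2.16. Part 3 is in their Propositions 2.18 and 2.20.

They redo Faltings' theory over a logarithmic period ring. This requires a perfectoidness lemma, a Galois action given by logarithmic Taylor series, an $\mathrm{Ext}^1$-vanishing theorem, and a proof that the local functors are independent of the Frobenius lift and glue. They also use Hansen's comparison of fundamental groups [Han], rigid faithfully flat descent, and the $p$-adic Riemann existence theorem [Lüt]. Full faithfulness requires a further length estimate.

An earlier version of the paper of Krishnamoorthy, Yang and Zuo [KYZ, Proposition 4.4 of that version] observed that a module killed by $p^n$ loses its poles on the local Kummer cover $T_i=t_i^{p^n}$, and proposed to descend from there. That observation is also the basis of our proof. The descent, however, meets two obstacles. Kummer covers depend on coordinates. Their deck transformations are defined only over the ramified ring $W[\zeta_{p^n}]$, where the theory of [Fal] does not apply. The current version of [KYZ] states the result as a conjecture and credits its proof to [LYZ].

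Abhinandan and Benois [AB] have recently classified log-crystalline representations over small affine bases by Wach modules, which is a different problem.

### What is new

The new contribution is the proof. We replace the Kummer cover by
$$\pi:P\to\mathcal Y,\qquad T_i=u_it_i^{p^n}\quad(u_i\text{ invertible}),$$
and its deck group by a torus $G$. The space $P$ is global, and both $P$ and $G$ are smooth over $W$. Both obstacles disappear, and the functor is given by one formula:
$$\mathbb D^{\log}(M)=\bigl(\mathbb D(\pi^*M)|_{\pi^{-1}(\mathcal Y_K^\circ)}\bigr)\big/G_K .$$

The proof consists of one computation of a differential (§3) and an elementary descent lemma (§4). It needs none of the ingredients of [LYZ] listed above. Its inputs, stated in §2, are the non-logarithmic theory and three classical facts of rigid geometry.

The quotient $[P/G]$ is the root stack of [Cad] and [AGV], and the graded algebra defining $P$ is of the kind introduced by Demazure [Dem]. Root stacks have been used for logarithmic connections in [EG] and [Barz]. We use no theory of stacks.

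Appendix A recalls why the non-logarithmic functor commutes with pullback. Appendix B, which is not needed for the theorem, shows that our functor agrees with that of [LYZ].

## 2. Definitions and results used

Formal schemes are $p$-adic, smooth and separated over $W$. We take $Y$ of finite type until Step 2 of §5, where this assumption is removed. Let $Z_1,\dots,Z_r$ be the components of $Z$.

A *chart* is an affine open of $\mathcal Y$ with étale coordinates $x_1,\dots,x_d$ on which, after renumbering, $Z_i=\{x_i=0\}$ for $i\le s$ and $Z_i$ is empty for $i>s$. Put $\partial_j=\partial/\partial x_j$. A Frobenius lift $\Phi$ is *logarithmic* if $\Phi(x_i)$ is a unit times $x_i^p$ for $i\le s$. The *standard* lift is given by $\Phi(x_j)=x_j^p$ for all $j$.

Call a coherent sheaf *elementary* if it is locally a finite direct sum of sheaves $\mathcal O/p^e$. Special fibers are reduced, so induction on $e$ gives the following principle.

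> **(Density)** A section of an elementary sheaf that vanishes on a dense open subset is zero.

### 2.1. Fontaine–Faltings modules

A *filtered connection* consists of:

- a coherent sheaf $V$ with a locally split filtration $V=F^0\supset\dots\supset F^{p-1}=0$ whose graded pieces are elementary;
- an integrable connection $\nabla$ with logarithmic poles such that $\nabla F^i\subset F^{i-1}\otimes\Omega^1(\log\mathcal Z)$.

Let $\widetilde V$ be the quotient of $\bigoplus_{i\ge0}F^i$ by the relations $[v]_{i-1}=p[v]_i$ for $v\in F^i$, $i\geq 1$. Set $[v]_{-1}=p[v]_0$. A local splitting of the filtration identifies $\widetilde V$ with $\operatorname{gr}V$. Thus $\widetilde V$ is elementary and its formation commutes with pullback. For a logarithmic lift $\Phi$, the sheaf $\Phi^*\widetilde V$ has the connection
$$[v]_i\otimes1\longmapsto(1\otimes d\Phi/p)[\nabla v]_{i-1}.$$

In the absence of poles, Faltings [Fal, Theorem 2.3] attaches to any two Frobenius lifts a horizontal isomorphism $\alpha_{\Phi,\Psi}:\Phi^*\widetilde V\to\Psi^*\widetilde V$:
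$$[v]_i\otimes1\longmapsto\sum_{I\in\mathbb N^d}[\nabla_\partial^Iv]_{\max(0,i-|I|)}\otimes\frac{(\Phi(x)-\Psi(x))^I}{I!\,p^{\min(i,|I|)}}.\tag{1}$$
It is independent of coordinates and satisfies the cocycle identity. To define the logarithmic category one needs the same statement with poles.

**Lemma 1.** *For logarithmic lifts $\Phi,\Psi$, the isomorphism (1) extends uniquely from $\mathcal U$ across $\mathcal Z$, with the same properties.*

*Proof.* For $j\le s$ we have $\Phi(x_j)-\Psi(x_j)=\Psi(x_j)z_j$ with $z_j\in p\mathcal O$. Move the powers of $\Psi(x_j)$ across the tensor sign in (1), and use
$$x_j^m\nabla_{\partial_j}^m=\prod_{l=0}^{m-1}(\nabla_{x_j\partial_j}-l).$$
The right side preserves $V$ and lowers the filtration by at most $m$. So every term of (1) is regular. As in the case without poles, the numbers $p^{|I|-\min(i,|I|)}/I!$ lie in $\mathbb Z_p$ and tend to zero, so the sum is finite.

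Uniqueness, horizontality, independence of coordinates and the cocycle identity follow by density. The inverse is $\alpha_{\Psi,\Phi}$. ∎

A *torsion logarithmic Fontaine–Faltings module* is a filtered connection with horizontal isomorphisms $\varphi_\Phi:\Phi^*\widetilde V\to V$, one for each local logarithmic lift, such that $\varphi_\Phi=\varphi_\Psi\circ\alpha_{\Phi,\Psi}$. By the cocycle identity, it suffices to give compatible $\varphi_\Phi$ for one lift on each member of an open cover. This is the definition in [LYZ].

Morphisms are horizontal filtered maps commuting with the $\varphi_\Phi$. They are automatically strict [Fal, Theorem 2.1 and its corollary]. By density, applied also to the elementary sheaves $V/F^i$, we have:

> **(M)** An $\mathcal O$-linear map between torsion Fontaine–Faltings modules is a morphism if it is one on a dense open subset.

*Torsion-free* modules are defined in the same way, with locally free graded pieces. Such a module $M$ is the inverse limit of the torsion modules $M/p^n$.

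For a formal scheme $X$, let $\mathrm{MF}(X)$ be the torsion category with empty divisor. A morphism $f:X'\to X$ gives a pullback functor $f^*:\mathrm{MF}(X)\to\mathrm{MF}(X')$, compatibly with composition. The new Frobenius structure is $f^*\varphi_\Phi$ composed with the isomorphism (1) for the maps $f\circ\Phi'$ and $\Phi\circ f$, which agree modulo $p$. If these two maps are equal, it is simply $f^*\varphi_\Phi$.

### 2.2. The non-logarithmic functor

We regard a finite local system as a finite étale cover with a commutative group law. On a connected space this is the same as a finite continuous $\pi_1^{\text{ét}}$-module.

For each formal scheme $X$, the contravariant functor $\mathbb D$ takes $\mathrm{MF}(X)$ to finite local systems on $X_K$. It has the following properties.

- **(F1)** It is exact and fully faithful. If $V$ is locally $\bigoplus_j\mathcal O/p^{e_j}$, the stalks of the local system are isomorphic to $\bigoplus_j\mathbb Z/p^{e_j}$.
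- **(F2)** For $f:X'\to X$ there are natural isomorphisms $f_K^*\mathbb D(N)\cong\mathbb D(f^*N)$, compatible with composition.

Property (F1) is [Fal, Theorems 2.4 and 2.6], glued over an affine cover. Property (F2) is standard; see [BST, Lemma 3.6] and Appendix A.

### 2.3. Rigid geometry

- **(R1)** A connected smooth rigid space stays connected when a nowhere dense closed analytic subset is removed [Bart], [Han, Corollary 2.7].
- **(R2)** The analytification of a connected smooth $K$-scheme of finite type is connected [Con, §2.3].
- **(R3)** On a proper $K$-scheme, analytification is an equivalence on coherent sheaves [Köp].

A morphism $E\to E'$ of finite étale covers is the same as a union of connected components of their fiber product that has degree one over $E$. Hence restriction as in (R1) and analytification as in (R2) are fully faithful on finite étale covers.

## 3. Removing the poles

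Fix $q=p^n$ with $n\geq1$. Consider the $\mathbb Z^r$-graded $\mathcal O_Y$-algebra
$$\mathcal A=\bigoplus_{a\in\mathbb Z^r}\mathcal O_Y\Bigl(\sum_i\lfloor a_i/q\rfloor Z_i\Bigr)\,t^a ,$$
whose multiplication is that of Laurent polynomials in $t_1,\dots,t_r$ with rational functions as coefficients. Let $\pi:P\to\mathcal Y$ be the $p$-adic completion of $\operatorname{Spec}_Y\mathcal A\to Y$. It is affine and flat. The grading gives an action on $P$, over $\mathcal Y$, of the $p$-adic completion $G$ of $\mathbb G_m^r$.

If $T_i$ is a local equation of $Z_i$, put $u_i=T_it_i^{-q}$. Then
$$\mathcal A=\mathcal O_Y[t_1,\dots,t_r,u_1^{\pm1},\dots,u_r^{\pm1}]\big/(T_i-u_it_i^q)_{1\le i\le r}.\tag{2}$$
Indeed, both sides are free on the monomials $t^bu^c$ with $0\le b_i<q$ and $c\in\mathbb Z^r$. The action is
$$\lambda\cdot(t_i,u_i)=(\lambda_it_i,\lambda_i^{-q}u_i).$$
Over $\mathcal U$ we have $\pi^{-1}(\mathcal U)=G\times\mathcal U$. In particular, $t_1=\dots=t_r=1$ defines a canonical section $e:\mathcal U\to P$.

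**Proposition 2.** *The formal scheme $P$ is smooth over $W$. Let $M=(V,F,\nabla,\varphi)$ be a logarithmic Fontaine–Faltings module killed by $q$. Then $\pi^*V$ underlies a unique object $\pi^*M$ of $\mathrm{MF}(P)$ extending $\pi^*(M|_{\mathcal U})$. This object is $G$-equivariant, and $M\mapsto\pi^*M$ is an exact functor.*

*Proof.* Work over a chart, with $T_i=x_i$ for $i\le s$ and $T_i=1$ for $i>s$. By (2) and base change of the étale map $(x_1,\dots,x_d)$, the functions
$$t_1,\dots,t_r,\qquad u_1,\dots,u_s,\qquad x_{s+1},\dots,x_d$$
are étale coordinates on $P$. So $P$ is smooth. The open subset $\pi^{-1}(\mathcal U)$, where all $t_i$ are invertible, is dense. This gives uniqueness.

Give $\pi^*V$ the filtration $\pi^*F$. For $i\le s$,
$$\frac{dx_i}{x_i}=\frac{du_i}{u_i}+q\,\frac{dt_i}{t_i}.$$
Since $qV=0$, the pulled-back connection is
$$\nabla(\pi^*v)=\sum_{i\le s}\pi^*(\nabla_{x_i\partial_i}v)\,\frac{du_i}{u_i}+\sum_{j>s}\pi^*(\nabla_{\partial_j}v)\,dx_j.\tag{3}$$
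The $u_i$ are units, so this connection has no poles. Formula (3) also gives Griffiths transversality.

By (2), the standard lift $\Phi$ extends to a Frobenius lift $\Phi_P$ of $P$ with $t_i\mapsto t_i^p$ and $u_i\mapsto u_i^p$. Since $\pi\circ\Phi_P=\Phi\circ\pi$, the Frobenius structure over $\pi^{-1}(\mathcal U)$ extends to the isomorphism
$$\pi^*\varphi_\Phi:\ \Phi_P^*\,\widetilde{\pi^*V}=\pi^*\Phi^*\widetilde V\longrightarrow\pi^*V .$$
Integrability, horizontality and compatibility between charts hold over $\pi^{-1}(\mathcal U)$, hence everywhere by density. This constructs $\pi^*M$. Functoriality follows from (M), and exactness from the flatness of $\pi$.

Let $\mathrm{act},\mathrm{pr}:G\times P\to P$ be the action and the projection. Since $\pi\circ\mathrm{act}=\pi\circ\mathrm{pr}$, there is a tautological identification
$$\mathrm{act}^*\pi^*V=\mathrm{pr}^*\pi^*V,$$
which satisfies the cocycle condition on $G\times G\times P$. Over $\mathcal U$ it identifies two pullbacks of $M|_{\mathcal U}$ along the same map. By (M), it is an isomorphism in $\mathrm{MF}(G\times P)$. ∎

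## 4. Taking the quotient

Put $P_K^\circ=\pi^{-1}(\mathcal Y_K^\circ)$. This is the complement of the divisor $t_1\cdots t_r=0$ in $P_K$.

Let $E$ be a $G_K$-equivariant finite étale cover of $P_K$ (resp. $P_K^\circ$). Write $\mathcal C_E$ for the sheaf on $\mathcal Y_K$ (resp. $\mathcal Y_K^\circ$) of invariant functions on $E$, meaning those $f$ with $\mathrm{act}^*f=\mathrm{pr}^*f$.

**Lemma 3.**

(a) *The algebra $\mathcal C_E$ is coherent.*

(b) *Pullback along $\pi$ is an equivalence from finite étale covers of $\mathcal Y_K^\circ$ to $G_K$-equivariant finite étale covers of $P_K^\circ$. A quasi-inverse is $E\mapsto E/G_K:=\operatorname{Sp}\mathcal C_E$.*

*Proof.* Restrict everything to an affinoid $\operatorname{Sp}A$ of the base lying over a chart. Let
$$S=\{u_1=\dots=u_r=1\}=\operatorname{Sp}A[t_1,\dots,t_r]/(t_i^q-T_i)_i,$$
and let $E_S$ be the restriction of $E$ to $S$. Both are finite over $A$.

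Since $K$ has characteristic zero, the map $G_K\to G_K$, $\lambda\mapsto\lambda^{-q}$, is a torsor under the finite étale $K$-group $\mu=\mu_q^r$. Its base change along $u:E\to G_K$ is the action map
$$G_K\times E_S\longrightarrow E.\tag{4}$$
Indeed, $u(z)=\lambda^{-q}$ holds exactly when $\lambda^{-1}z\in E_S$. Thus (4) is a $\mu$-torsor for the action $\zeta(\lambda,z)=(\lambda\zeta^{-1},\zeta z)$. It is also $G_K$-equivariant for translation on the first factor.

A translation-invariant function on $G_K\times E_S$ is a function on $E_S$. Therefore
$$C:=\mathcal O(E)^{G_K}=\mathcal O(G_K\times E_S)^{G_K\times\mu}=\mathcal O(E_S)^\mu .$$
This is the kernel of a map of finite $A$-modules $\mathcal O(E_S)\to\mathcal O(E_S)\otimes_K\mathcal O(\mu)$. The same description holds over every affinoid subdomain. So $\mathcal C_E$ is locally the kernel of a map of coherent sheaves, which proves (a).

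Now suppose $\operatorname{Sp}A\subset\mathcal Y_K^\circ$. The $T_i$ are then units in $A$, so $S\to\operatorname{Sp}A$ is a $\mu$-torsor. By descent for the finite étale ring extension $A\to\mathcal O(S)$, the algebra $C$ is finite étale over $A$ and
$$C\otimes_A\mathcal O(S)=\mathcal O(E_S).$$
The canonical equivariant map $E\to\pi^*(E/G_K)$ is therefore an isomorphism over $S$. By equivariance it is an isomorphism after pullback along the surjective finite étale map $G_K\times S\to P_K$. Hence it is an isomorphism.

Conversely, if $E$ is the pullback of a finite étale $A$-algebra $C'$, then $C=(C'\otimes_A\mathcal O(S))^\mu=C'$. This proves (b). ∎

An equivalence preserves commutative group objects, so (b) also holds for finite local systems.

*Example.* For $Y=\mathbb A^1$ and $Z=\{T=0\}$, the cover $w^q=u$ is finite étale over all of $P_K$. It is equivariant when $w$ has weight $-1$. Its quotient is the cover $z^q=T$, where $z=tw$. So the ramification along $Z$ appears only when we take the quotient.

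## 5. Proof of the theorem

**Step 1: the functor.** Let $M$ be killed by $q$. Apply (F2) to the maps between the smooth formal schemes $P$, $G\times P$ and $G\times G\times P$. The equivariant structure of Proposition 2 then makes $\mathbb D(\pi^*M)$ a $G_K$-equivariant local system on $P_K$. Define
$$\mathbb D^{\log}(M)=\bigl(\mathbb D(\pi^*M)|_{P_K^\circ}\bigr)/G_K .$$
By Lemma 3 this is a finite local system on $\mathcal Y_K^\circ$, functorial in $M$. It is characterized by an equivariant isomorphism
$$\pi^*\mathbb D^{\log}(M)\cong\mathbb D(\pi^*M)|_{P_K^\circ}.\tag{5}$$
The map $P_K^\circ\to\mathcal Y_K^\circ$ is surjective. So (5), Proposition 2 and (F1) show that $\mathbb D^{\log}$ is exact, and that its stalks are $\bigoplus_j\mathbb Z/p^{e_j}$ when $V$ is locally $\bigoplus_j\mathcal O/p^{e_j}$.

**Step 2: independence of $q$.** Let $q'=cq$ be a larger power of $p$, with associated map $\pi':P'\to\mathcal Y$. The substitution $t_i\mapsto t_i^c$, $u_i\mapsto u_i$ defines a morphism $h:P'\to P$ over $\mathcal Y$ with $h(\lambda z)=\lambda^ch(z)$.

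By (M), the tautological identification $h^*\pi^*V=\pi'^*V$ is an equivariant isomorphism $h^*\pi^*M=\pi'^*M$. By (F2), pulling (5) back along $h$ gives an equivariant isomorphism of the form (5) for $q'$. Lemma 3 therefore identifies the two definitions. These identifications are natural in $M$, and they are transitive because the maps $h$ compose. Thus $\mathbb D^{\log}$ is defined on all torsion modules.

The same argument, applied to the projection $P\times\widehat{\mathbb G}_m\to P$, shows that adding or deleting an empty $Z_i$ changes nothing. So the construction commutes with restriction to open subsets of $Y$. In particular it extends to $Y$ that is not quasi-compact.

**Step 3: restriction to $\mathcal U_K$.** The section $e:\mathcal U\to P$ satisfies $e^*\pi^*M=M|_{\mathcal U}$. Pulling (5) back along $e$ and using (F2) gives
$$\mathbb D^{\log}(M)|_{\mathcal U_K}\cong e^*\mathbb D(\pi^*M)\cong\mathbb D(M|_{\mathcal U}).$$
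This is natural in $M$. It is independent of $q$, because $h$ carries the section $t=1$ of $P'$ to that of $P$.

**Step 4: torsion-free modules.** Let $M$ be torsion-free of rank $m$. Put $M_n=M/p^n$ and $L_n=\mathbb D^{\log}(M_n)$. The stalks of $L_n$ are $(\mathbb Z/p^n)^m$. The exact sequence
$$0\to M_n\xrightarrow{\,p\,}M_{n+1}\xrightarrow{\,p^n\,}M_{n+1}$$
gives $L_{n+1}/p^n\cong L_n$. Hence $\mathbb D^{\log}(M):=\varprojlim L_n$ is a continuous representation on $\mathbb Z_p^m$. The non-logarithmic functor is defined by the same limit, so Step 3 passes to the limit. This proves part 1.

Exactness also passes to the limit. A short exact sequence of locally free modules stays exact modulo $p^n$, and inverse limits of finite groups are exact.

**Step 5: algebraization.** Let $Y$ be proper, so that $\mathcal Y_K=Y_K^{\rm an}$ and $\mathcal Y_K^\circ=(Y_K^\circ)^{\rm an}$. Let $M$ be torsion.

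The cover $E=\mathbb D(\pi^*M)$ is defined over all of $P_K$. By Lemma 3(a), $\mathcal C_E$ is a coherent algebra on all of $\mathcal Y_K$. By (R3) it comes from a finite $Y_K$-scheme. The restriction of this scheme to $Y_K^\circ$ has analytification $\mathbb D^{\log}(M)$. It is étale, since analytification preserves completed local rings at closed points.

By (R2), the group law and all morphisms between these covers algebraize uniquely. This includes the transition maps of Step 4, so the torsion-free case follows. This proves part 2.

**Step 6: full faithfulness.** Let $M,M'$ be killed by $q$. We claim that each of the following maps is bijective, where the superscript $G$ denotes equivariant morphisms:
$$\begin{aligned}
\operatorname{Hom}(M,M')&\longrightarrow\operatorname{Hom}^G(\pi^*M,\pi^*M')\\
&\longrightarrow\operatorname{Hom}^G_{P_K}\bigl(\mathbb D(\pi^*M'),\mathbb D(\pi^*M)\bigr)\\
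&\longrightarrow\operatorname{Hom}^G_{P_K^\circ}\bigl(\mathbb D(\pi^*M'),\mathbb D(\pi^*M)\bigr)\\
&\longrightarrow\operatorname{Hom}\bigl(\mathbb D^{\log}(M'),\mathbb D^{\log}(M)\bigr).
\end{aligned}$$

For the first map, note that an equivariant linear map $g:\pi^*V\to\pi^*V'$ is a degree-preserving $\mathcal A$-linear map $V\otimes\mathcal A\to V'\otimes\mathcal A$. No completion is needed, because $q$ kills $V$ and $V'$. Since $\mathcal A_0=\mathcal O_Y$, we have $g=\pi^*f$ for a unique linear map $f:V\to V'$. If $g$ is a morphism, then so is $f|_{\mathcal U}=e^*g$, and hence so is $f$ by (M).

The second map is bijective because $\mathbb D$ is fully faithful on $P$ and faithful on $G\times P$. The third is bijective by (R1), applied to $P_K$ and $G_K\times P_K$. The fourth is bijective by Lemma 3(b).

For torsion-free modules, both Hom groups are the inverse limits of the Hom groups modulo $p^n$, so full faithfulness follows. The algebraic functor has the same stalks as the analytic one and, by (R2), the same Hom groups. This proves part 3. ∎

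## Appendix A. Pullback in the non-logarithmic theory

We recall how (F2) follows from [Fal, pp. 35–38]. No divisor is involved.

Let $X=\operatorname{Spf}A$ be connected and small, that is, étale over a torus. Let $\bar A$ be the normalization of $A$ in a universal cover of $A[1/p]$. Faltings' ring $B=B^+(A)$ is a divided power thickening of the $p$-adic completion of $\bar A$, functorial in $\bar A$.

For $N\in\mathrm{MF}(X)$, put $N(B)=V\otimes_{A,\kappa}B$, where $\kappa:A\to B$ lifts the natural map. The Taylor isomorphisms of $\nabla$ make $N(B)$, with its filtration and divided Frobenius maps, independent of $\kappa$. They also give it a Galois action. By definition,
$$\mathbb D(N)=\operatorname{Hom}_{B,F,\varphi}\bigl(N(B),B[1/p]/B\bigr).$$

Let $f$ be given locally by a map $A\to A'$ of such rings. Extend it to $\bar A\to\bar A'$, which gives $B\to B'$. The composites $A\to B\to B'$ and $A\to A'\to B'$ agree modulo $F^1B'$. Taylor's formula therefore gives a filtered isomorphism
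$$N(B)\otimes_BB'\cong(f^*N)(B').$$
The Frobenius maps and Galois actions on both sides are built from Taylor isomorphisms and $\varphi$. They correspond by the cocycle identity and the horizontality of $\varphi$. Extension of scalars thus gives an equivariant map
$$c_f:\mathbb D(N)\to\mathbb D(f^*N).$$
By the cocycle identity, the resulting maps of local systems are independent of choices and compatible with composition.

It remains to see that $c_f$ is bijective. By exactness we may assume $pN=0$. Both groups have the same order by (F1), so it suffices to prove injectivity.

After shrinking $X$, choose a basis $v_1,\dots,v_m$ adapted to the filtration, with levels $e_i\le p-2$. The proof of [Fal, Theorem 2.4] identifies $\mathbb D(N)$ with the solutions $y\in\bar A^m$ of a system
$$y_i^p=(-p)^{e_i}\sum_jb_{ij}y_j,\qquad(b_{ij})\in\mathrm{GL}_m(\bar A),$$
which defines a finite étale scheme over $\bar A[1/p]$. Here $y_i\bmod p$ is the image of the value at $v_i$ under a natural map $B/p\to\bar A/p$.

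Suppose $c_f(y)=0$. Then the image $y'$ of $y$ in $(\bar A')^m$ is divisible by $p$. If $p^l$ divides $y'$ with $l\ge1$, the equations show that $p^{pl-(p-2)}$, and hence $p^{l+1}$, divides $y'$. Since $\bar A'$ is $p$-adically separated, $y'=0$. So the sections $y$ and $0$ of a finite étale scheme over the connected scheme $\operatorname{Spec}\bar A[1/p]$ meet. Hence $y=0$. ∎

## Appendix B. Agreement with the functor of Liu–Yang–Zuo

Write $\mathbb D'$ for the functor of [LYZ]. Results of that paper are used only in this appendix.

**Proposition 4.** *There is a unique isomorphism of functors $\mathbb D^{\log}\cong\mathbb D'$ compatible with their identifications with $\mathbb D$ over $\mathcal U_K$.*

*Proof.* By (R1), every connected component of $\mathcal Y_K^\circ$ meets $\mathcal U_K$, and the same holds over every open of $\mathcal Y$. This gives uniqueness and naturality, and makes existence a local question. We may assume that $qM=0$ and that $\mathcal Y=\operatorname{Spf}R$ is a sufficiently small connected chart with $r=s$.

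Let $\mathcal S=\operatorname{Spf}R'$ be the slice $u=1$ in $P$, so that $R'=R[t_1,\dots,t_s]/(t_i^q-x_i)_i$. It is smooth and homeomorphic to $\mathcal Y$. Let $\mathcal S_U$ and $\mathcal S_K^\circ$ be the preimages of $\mathcal U$ and $\mathcal Y_K^\circ$, and put $N=(\pi^*M)|_{\mathcal S}$.

By (5) and (F2), $\mathbb D^{\log}(M)$ pulls back to $\mathbb D(N)$ on $\mathcal S_K^\circ$. Over $\mathcal S_{U,K}$ this agrees with the identification of Step 3, because an equivariant isomorphism over $G_K\times\mathcal U_K$ is determined by its restriction along $e$.

Choose a geometric generic base point of $\mathcal S_{U,K}$. Let $\Gamma_U$ and $\Gamma_S$ be the images in $\Gamma=\pi_1^{\text{ét}}(\mathcal Y_K^\circ)$ of the fundamental groups of $\mathcal U_K$ and $\mathcal S_K^\circ$. Since $\mathcal S_{U,K}$ is connected, $\Gamma=\Gamma_U\Gamma_S$. The bijection of stalks
$$\mathbb D^{\log}(M)\cong\mathbb D(M|_{\mathcal U})\cong\mathbb D'(M)\tag{6}$$
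is $\Gamma_U$-equivariant. It remains to show that it is $\Gamma_S$-equivariant.

The group $\mathbb D'(M)$ is defined as in Appendix A, using the ring $B_{\log}$ attached to the universal cover of $R[1/(px_1\cdots x_s)]$ and the lift $\kappa(x_j)=[x_j^\flat]$. Here $x_j^\flat$ is a compatible system of $p$-power roots of $x_j$. An element $\sigma$ acts on $V\otimes_\kappa B_{\log}$ by a Taylor series in the divided powers of
$$\sigma\kappa(x_i)/\kappa(x_i)-1\quad(i\le s),\qquad\sigma\kappa(x_j)-\kappa(x_j)\quad(j>s).$$

There is a natural map $B^+(R')\to B_{\log}$. Also, $\kappa$ extends to $R'$ by $t_i\mapsto[(x_i^\flat)^{1/q}]$, compatibly with the standard Frobenius lift. As in Appendix A, Taylor's formula identifies $V\otimes_\kappa B_{\log}$ with $N(B^+(R'))\otimes B_{\log}$, respecting filtration and Frobenius.

For $\sigma\in\Gamma_S$ and $i\le s$, we have $\sigma\kappa(x_i)/\kappa(x_i)=(1+w)^q$ with $w\in F^1B_{\log}$. Now
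$$(1+w)^q-1=\sum_{l=1}^q q(q-1)\cdots(q-l+1)\,w^{[l]}\in qF^1B_{\log},$$
so its positive divided powers kill $V\otimes_\kappa B_{\log}$. Thus only the variables $x_j$ with $j>s$ contribute to the logarithmic Taylor series. By (3), the same is true of the non-logarithmic Taylor series of $N$ on sections of $V$. The two actions of $\Gamma_S$ therefore coincide.

Extension of scalars now gives a $\Gamma_S$-equivariant map $\mathbb D(N)\to\mathbb D'(M)$. The isomorphisms of (F2) and the isomorphism $\mathbb D'(M)\to\mathbb D(M|_{\mathcal U})$ of [LYZ, Proposition 2.13] are also extensions of scalars. By transitivity, this map is (6). ∎
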